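\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{pro}[dfn]{Proposition}
\newtheorem{lmm}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem*{thm*}{Theorem}

\newcommand{\bfx}{\mathbf{x}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BBf}{\mathcal{H}^{BB(\Delta,\xi)}}
\newcommand{\BBs}{H^{BB(\Delta,\xi)}}
\newcommand{\Mon}{\mathcal{H}^{\mathrm{mon}(<,\Delta)}}
\DeclareMathOperator{\Spec}{Spec}

\title[Bia\l ynicki-Birula schemes and triangular families]
{Bia\l ynicki-Birula schemes of points\\ and triangular families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05; 13P10; 14L30}
\keywords{Hilbert scheme of points; Bia\l ynicki-Birula decomposition;
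representable functor; border basis}

\begin{document}

\begin{abstract}
Evain and Lederer showed that the Bia\l ynicki-Birula functor of a monomial
ideal is represented by a locally closed subscheme of the Hilbert scheme
$H^n(\Aff^d)$. We give a short proof by linear algebra, valid over every
ring and for weights of all signs. It yields explicit equations and their
theorem on Hilbert-Chow morphisms. It also gives the representability of
monic functors, under a condition on the variables of weight zero which
cannot be dropped.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a commutative ring $k$, and write $H^n(\Aff^d)$ for the Hilbert scheme
of $n$ points of $\Aff^d=\Spec k[x_1,\dots,x_d]$. A vector $\xi\in\ZZ^d$
makes the torus $T=\mathbb{G}_m$ act on $\Aff^d$, with weight $\xi_i$ on the
$i$th coordinate, and hence on $H^n(\Aff^d)$. Each staircase $\Delta$ of $n$
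monomials gives a fixed point $Z^\Delta$. The families which flow to
$Z^\Delta$ as $t\in T$ tends to $0$ form the \emph{Bia\l ynicki-Birula
functor} $\BBf$.

In the plane, the corresponding strata are the cells with which Ellingsrud
and Str\o mme computed Betti numbers \cite{ES}. For large $d$ the Hilbert
scheme need not be reduced \cite{Jel20}, and the scheme structure of the
strata becomes part of the question. The answer is the main theorem of Evain
and Lederer \cite[Theorem~5.4]{EL}, which we reprove here
(Theorem~\ref{thm:main}).

\begin{thm*}
For all $k$, $\xi$ and $\Delta$, a locally closed subscheme
$\BBs\subset H^n(\Aff^d)$ represents $\BBf$.
\end{thm*}

The proof is effective. It shows that $\BBs$ is affine, and that it is
defined by the commutation of $d$ explicit matrices
(Proposition~\ref{pro:equations}).

The other two theorems of \cite{EL} can be read off such matrices. Let
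$\rho_i$ be the Hilbert-Chow morphism of the coordinate $x_i$. We recover
\cite[Theorem~6.1]{EL} (Theorem~\ref{thm:chow}).

\begin{thm*}
For every $i$ with $\xi_i\le 0$, the inclusion of $\BBs$ in $H^n(\Aff^d)$
factors through the schematic fiber $\rho_i^{-1}(0)$.
\end{thm*}

The last result concerns the functor $\Mon$ of bounded ideals with a given
initial ideal, for a total order $<$ refining the weight
(Theorem~\ref{thm:monic}).

\begin{thm*}
Suppose that $x_ib<b$ whenever $\xi_i=0$ and $b\in\Delta$. Then a locally
closed subscheme of $H^n(\Aff^d)$ represents $\Mon$.
\end{thm*}

The hypothesis is empty if no $\xi_i$ vanishes. It is absent from
\cite[Theorem~4.6]{EL}, but the statement fails without it
(Proposition~\ref{pro:counter}). The first two theorems need no such
hypothesis.

\medskip
There are several earlier approaches to the first theorem. Evain and Lederer
bound the families uniformly, control initial ideals under base change,
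stratify the base one monomial at a time, and intersect two monic functors.

Drinfeld \cite{Dr} represents the attractor of a $\mathbb{G}_m$-action on an
algebraic space of finite type over a field, and Richarz \cite{Ri} treats
\'etale locally linearizable actions over any base. The theorem can be
deduced from this theory.

Jelisiejew \cite[Proposition~3.1]{Jel19} constructs the attractor of the
Hilbert scheme of points inside a multigraded Hilbert scheme, in the case
where all $\xi_i$ are negative. Section~\ref{sec:literature} compares these
approaches with ours and lists the ideas that we borrow.

\medskip
\noindent\textbf{Proofs.}
We show that an ideal $I$ flows to $Z^\Delta$ exactly when it is
\emph{triangular}: modulo $I$, the staircase $\Delta$ is a basis, and every
other monomial is a combination of elements of $\Delta$ of smaller weight.
The first condition is open and the second is then closed, which gives the
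theorem.

The apparent obstacle is that, with negative weights, a monomial might be
rewritten in terms of lighter ones forever. But the degeneration of $I$ is
by definition finite over the $t$-line, and a finite module of Laurent
polynomials has poles of bounded order. Hence all monomials of sufficiently
low weight lie in $I$, and an induction on the weight can start. We never
need to know how the bound depends on $I$, nor to compare two monomials of
the same weight.

The whole proof consists of Proposition~\ref{pro:key} and
Lemma~\ref{lm:closed}. The only result that it quotes is the existence of the
Hilbert scheme.

\section{Bia\l ynicki-Birula functors and triangular families}
\label{sec:triangular}

We recall the functor of \cite{EL} and describe its points by linear algebra
(Proposition~\ref{pro:key}).

Throughout, $B$ is a commutative $k$-algebra and $B[\bfx]=B[x_1,\dots,x_d]$.
No ring is assumed noetherian. Local freeness refers to the Zariski topology,
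so a locally free module of finite rank is finitely generated. The
\emph{weight} of a monomial $m=x_1^{e_1}\cdots x_d^{e_d}$ is
$w(m)=\sum\xi_ie_i$, and $u<_\xi m$ means $w(u)<w(m)$. We fix a
\emph{staircase} $\Delta$, that is, a set of $n\geq1$ monomials which contains
the divisors of its elements. The monomials outside $\Delta$ span an ideal
$I^\Delta\subset B[\bfx]$.

Let $\sigma$ be the $B[t,t^{-1}]$-algebra automorphism of $B[t,t^{-1},\bfx]$
with $\sigma(m)=t^{-w(m)}m$. For an ideal $I\subset B[\bfx]$, put
\[
 I_\xi[t]=\sigma\bigl(I\,B[t,t^{-1},\bfx]\bigr)\cap B[t,\bfx],
\]
and let $I_\xi[0]\subset B[\bfx]$ be the image of $I_\xi[t]$ under
$t\mapsto0$.

\begin{dfn}[{\cite[Definition~2.1]{EL}}]
The set $\BBf(B)$ consists of the ideals $I\subset B[\bfx]$ for which
$B[t,\bfx]/I_\xi[t]$ is locally free of rank $n$ over $B[t]$ and
$I_\xi[0]=I^\Delta$.
\end{dfn}

\begin{dfn}
Let $\prec$ be a strict partial order on the monomials. Let $I\subset B[\bfx]$
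be an ideal, and write $\bar m$ for the class of $m$ in $A=B[\bfx]/I$. We call
$I$ \emph{triangular for $\prec$} if
\begin{itemize}
\item[(T1)] the classes $\bar b$, $b\in\Delta$, form a $B$-basis of $A$;
\item[(T2)] for each monomial $m\notin\Delta$, there are $c_{m,b}\in B$ with
$\bar m=\sum_{b\in\Delta,\;b\prec m}c_{m,b}\,\bar b$.
\end{itemize}
\end{dfn}

\begin{pro}\label{pro:key}
An ideal $I\subset B[\bfx]$ lies in $\BBf(B)$ if and only if it is triangular
for $<_\xi$.
\end{pro}

\begin{proof}
By definition, $I_\xi[t]$ is the kernel of the $B[t]$-algebra map
\[
 B[t,\bfx]\longrightarrow A[t,t^{-1}],\qquad
 m\longmapsto\tilde m:=t^{w(m)}\bar m .
\]
So $R:=B[t,\bfx]/I_\xi[t]$ is the $B[t]$-span of the elements $\tilde m$ in
$A[t,t^{-1}]$, and $R/tR=B[\bfx]/I_\xi[0]$. Since $t$ is a unit of
$A[t,t^{-1}]$, the $\tilde b$ with $b\in\Delta$ are independent over $B[t]$
if and only if the $\bar b$ are independent over $B$. Moreover, (T2) implies
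\begin{equation}\label{eq:hom}
 \tilde m=\sum_{b\in\Delta,\;w(b)<w(m)}c_{m,b}\,t^{w(m)-w(b)}\,\tilde b
 \qquad(m\notin\Delta),
\end{equation}
and therefore that the $\tilde b$ generate $R$ over $B[t]$.

Suppose that $I$ is triangular. By the above, the $\tilde b$ form a basis of
$R$. The map $B[\bfx]\to R/tR$ thus sends $\Delta$ to a $B$-basis, and it
kills the other monomials by \eqref{eq:hom}. Its kernel $I_\xi[0]$ is
therefore $I^\Delta$, and $I\in\BBf(B)$.

Conversely, suppose that $I\in\BBf(B)$. We prove (T2) by induction on $w(m)$.
Being finitely generated over $B[t]$, the module $R$ lies in $t^{-N}A[t]$ for
some $N$. Hence $\bar m=0$ whenever $w(m)<-N$, which starts the induction.
For any $m\notin\Delta$ we have $m\in I_\xi[0]$, that is, $\tilde m\in tR$.
Thus
\[
 t^{w(m)}\bar m=\sum_u p_u(t)\,t^{w(u)+1}\,\bar u
\]
for finitely many monomials $u$ and some $p_u\in B[t]$. The coefficient of
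$t^{w(m)}$ expresses $\bar m$ as a $B$-combination of classes $\bar u$ with
$w(u)<w(m)$. Applying the induction hypothesis to those $u$ which are not in
$\Delta$, we obtain (T2).

It follows that the $\bar b$ generate $A$ and that the $\tilde b$ generate
$R$. Any $n$ generators of a locally free module of rank $n$ form a basis. So
the $\tilde b$ are independent, the $\bar b$ are too, and (T1) holds.
\end{proof}

\section{Bia\l ynicki-Birula functors are locally closed}
\label{sec:closed}

We now deduce the main theorem, and then write down equations.

Recall that, over any ring $k$, the functor sending $B$ to the set of ideals
$I\subset B[\bfx]$ with $B[\bfx]/I$ locally free of rank $n$ is represented
by a $k$-scheme $H=H^n(\Aff^d)$ \cite{GLS,Hu}.

\begin{lmm}\label{lm:closed}
For any $\prec$, there is a locally closed subscheme of $H$ whose $B$-points,
for every $B$, are the ideals of $B[\bfx]$ that are triangular for $\prec$.
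\end{lmm}

\begin{proof}
Let $\mathcal A$ be the universal quotient of $\mathcal O_H[\bfx]$. The
elements of $\Delta$ define a map $\mathcal O_H^{\,n}\to\mathcal A$ of vector
bundles of rank $n$. Let $H^\Delta\subset H$ be the open subscheme where its
determinant is invertible. The $B$-points of $H^\Delta$ are the ideals
satisfying (T1). Over $H^\Delta$, each monomial has a unique expansion
$\bar m=\sum_{b\in\Delta}C_{m,b}\,\bar b$ in $\mathcal A$, with
$C_{m,b}\in\Gamma(H^\Delta,\mathcal O_H)$. These expansions pull back to
those in $B[\bfx]/I$. So a $B$-point of $H^\Delta$ satisfies (T2) exactly
when it factors through the closed subscheme with equations
\[
 C_{m,b}=0\qquad(m\notin\Delta,\ b\in\Delta,\ b\not\prec m).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
The sets $\BBf(B)$ form a subfunctor of the Hilbert functor. It is
represented by the locally closed subscheme $\BBs\subset H^n(\Aff^d)$ cut out
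in $H^\Delta$ by the functions $C_{m,b}$ with $m\notin\Delta$ and
$w(b)\ge w(m)$.
\end{thm}

\begin{proof}
Combine Proposition~\ref{pro:key} with Lemma~\ref{lm:closed} for the order
$<_\xi$.
\end{proof}

\subsection{The equations are commutators}

The main theorem is now proved. For computations, we add a finite
presentation of $\BBs$.

Let $\partial\Delta=(x_1\Delta\cup\dots\cup x_d\Delta)\setminus\Delta$ be the
border of $\Delta$. Let $P$ be the polynomial ring over $k$ in variables
$y_{m,b}$, where $m\in\partial\Delta$, $b\in\Delta$ and $w(b)<w(m)$. On the
free $P$-module with basis $(v_a)_{a\in\Delta}$, define endomorphisms
$X_1,\dots,X_d$ by
\[
 X_iv_a=
 \begin{cases}
  v_{x_ia}&\text{if }x_ia\in\Delta,\\
  \sum_{b\in\Delta,\;w(b)<w(x_ia)}y_{x_ia,b}\,v_b&\text{otherwise.}
 \end{cases}
\]
Let $J\subset P$ be generated by the entries of the matrices
$X_iX_j-X_jX_i$.

\begin{pro}\label{pro:equations}
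We have $\BBs\simeq\Spec P/J$. In particular, $\BBs$ is affine and of finite
presentation over $k$.
\end{pro}

\begin{proof}
If $I\subset B[\bfx]$ is triangular for $<_\xi$, the substitution
$y_{m,b}\mapsto c_{m,b}$ turns $X_i$ into the multiplication by $x_i$ on
$B[\bfx]/I$. It therefore defines a map $P/J\to B$.

Conversely, a $k$-algebra map $P/J\to B$ makes $\bigoplus_b Bv_b$ a
$B[\bfx]$-module. As $\Delta$ is a staircase, $b\cdot v_1=v_b$ for all
$b\in\Delta$. The module is thus $B[\bfx]/I$, where $I$ is the annihilator of
$v_1$. Condition (T1) holds, and (T2) holds for $m\in\partial\Delta$. Let
$V_j$ be the span of the $\bar b$ with $b\in\Delta$ and $w(b)<j$. The formula
for $X_i$ gives $x_iV_j\subset V_{j+\xi_i}$, so the property
$\bar m\in V_{w(m)}$ passes from $m$ to its multiples. Every monomial outside
$\Delta$ is a multiple of one in $\partial\Delta$, so $I$ is triangular. The
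two constructions are natural in $B$ and inverse to each other.
\end{proof}

\section{Triangular families and Hilbert-Chow morphisms}

We next consider the multiplication by a variable of non-positive weight. The
argument is that of \cite[Lemma~6.2]{EL}, which applies directly to
triangular ideals.

The morphism $\rho_i\colon H^n(\Aff^d)\to\mathrm{Sym}^n(\Aff^1)\simeq\Aff^n$
takes an ideal $I\subset B[\bfx]$ to the characteristic polynomial of $x_i$
acting on $B[\bfx]/I$. The point $0$ is the polynomial $z^n$.

\begin{lmm}\label{lm:nilpotent}
Let $I$ be triangular for a total order $<$, and suppose that $x_ib<b$ for
all $b\in\Delta$. Then $x_i$ has characteristic polynomial $z^n$ on
$B[\bfx]/I$, and $x_i^n\in I$.
\end{lmm}

\begin{proof}
Whether or not $x_ib$ lies in $\Delta$, its class is a combination of basis
elements $\bar a$ with $a\le x_ib<b$. So the matrix of $x_i$ in the ordered
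basis $\Delta$ is strictly triangular.
\end{proof}

\begin{thm}\label{thm:chow}
If $\xi_i\le0$, then $\BBs$ is a subscheme of $\rho_i^{-1}(0)$, and
$x_i^n\in I$ for every $I\in\BBf(B)$.
\end{thm}

\begin{proof}
Refine $<_\xi$ to a total order $<$ in which, at equal weight, monomials of
higher degree are smaller. Then $x_ib<b$ for all $b$. Every $I\in\BBf(B)$ is
triangular for $<_\xi$, hence for $<$, and Lemma~\ref{lm:nilpotent} applies.
The inclusion is schematic because $B$ is arbitrary.
\end{proof}

Thus the uniform bound $x_i^n\in I$ of \cite[Proposition~2.11]{EL} comes out
as a consequence.

\section{Monic functors and variables of weight zero}

Monic functors played no part above, but the same method applies to them.
Here we allow $\xi\in\RR^d$, and $<$ is any total order on the monomials
which refines $<_\xi$.

\begin{dfn}[{\cite[Definitions~2.3, 2.9 and~3.5]{EL}}]
An ideal $I\subset B[\bfx]$ is \emph{bounded} if it contains a power of $x_i$
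for each $i$ with $\xi_i\le0$. It is \emph{$\Delta$-monic} if each monomial
outside $\Delta$ is the initial term of an element of $I$, and no nonzero
element of $I$ has its largest monomial in $\Delta$. The set $\Mon(B)$
consists of the bounded $\Delta$-monic ideals whose quotient is locally free
of rank $n$.
\end{dfn}

\begin{thm}\label{thm:monic}
Suppose that
\begin{equation}\label{eq:zero}
 x_ib<b\quad\text{whenever $\xi_i=0$ and $b\in\Delta$.}
\end{equation}
Then $\Mon(B)$ is the set of ideals that are triangular for $<$. Hence
$\Mon$ is represented by a locally closed subscheme of $H^n(\Aff^d)$.
\end{thm}

\begin{proof}
Let $I\in\Mon(B)$. As $I$ is bounded, only finitely many monomials outside
$I$ have weight below any given number. The monomials outside $I$ are
therefore well ordered by $<$. Each $m\notin\Delta$ is congruent modulo $I$ to
a combination of smaller monomials, so (T2) follows by induction. No nonzero
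combination of elements of $\Delta$ lies in $I$, so (T1) holds too.

Conversely, let $I$ be triangular. By (T2), each $m\notin\Delta$ is the
initial term of an element of $I$. If $f\in B[\bfx]$ has initial term $cb$
with $b\in\Delta$ and $c\ne0$, then (T2) shows that the coefficient of
$\bar b$ in $\bar f$ is $c$, so $f\notin I$. Thus $I$ is $\Delta$-monic. The
inequality $x_ib<b$ is automatic when $\xi_i<0$, so $I$ is bounded by
\eqref{eq:zero} and Lemma~\ref{lm:nilpotent}. The last assertion follows from
Lemma~\ref{lm:closed}.
\end{proof}

\begin{pro}\label{pro:counter}
Suppose that $k\neq0$ and that $<$ is compatible with multiplication. If
\eqref{eq:zero} fails, then no scheme represents $\Mon$.
\end{pro}

\begin{proof}
There is an $i$ with $\xi_i=0$ and $x_i>1$. Choose a field $K$ over $k$, and
put $B_r=K[s]/(s^r)$ for $r\geq1$. Let $I_r\subset B_r[\bfx]$ be the image of
$I^\Delta$ under the translation $x_i\mapsto x_i-s$. This automorphism
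preserves initial terms, and $s$ is nilpotent, so $I_r\in\Mon(B_r)$.

Suppose that a scheme $Y$ represents $\Mon$. The $I_r$ give compatible
morphisms $\Spec B_r\to Y$ with the same image point. They land in one affine
open subset, so they come from a morphism $\Spec K[[s]]\to Y$. The
corresponding ideal is bounded. Hence there is an $N$ with $x_i^N\in I_r$ for
all $r$. But $I_r$ vanishes at the point with $x_i=s$ and all other
coordinates zero. So $s^N=0$ in $B_r$, which is false for $r>N$.
\end{proof}

\begin{rmk}
The smallest example has $d=1$, $\xi=0$, $\Delta=\{1\}$ and $1<x<x^2<\cdots$.
Then $\Mon(B)$ consists of the ideals $(x-s)$ with $s$ nilpotent, and these
need not contain $x^n=x$. With the definitions as printed,
\cite[Proposition~4.5 and Theorem~4.6]{EL} thus require a restriction such as
\eqref{eq:zero}. When some $\xi_i$ vanishes, one of the two opposite signed
orders of \cite[Proposition~5.3]{EL} violates \eqref{eq:zero}.
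Theorem~\ref{thm:main} shows that the main theorem of \cite{EL} nevertheless
holds as stated, zero weights included.
\end{rmk}

\section{Relations to earlier work}
\label{sec:literature}

Proposition~\ref{pro:key} is close to \cite[Proposition~2.7]{EL}, which
characterizes Bia\l ynicki-Birula families by their initial ideal.
Conditions (T1) and (T2) and the relation \eqref{eq:hom} all occur within
that proof, where (T1) is obtained from a division process and a lemma on
injections of modules \cite[Lemmas~2.5 and~2.6]{EL}. Our proof differs in two
ways. We get triangularity directly from the finiteness of $R$. We then use
triangularity itself as the condition to be represented. This removes the
uniformity lemmas, the base change of initial ideals, the stratification and
the signed orders.

The shortest other proof known to us goes through attractors. One version,
over a field, is given in \cite[Section~7]{EL}. It uses Drinfeld's theorem,
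an equivariant projective embedding of $H$, and the classical decomposition
of projective space. A more economical version uses $T$-stable affine charts,
as in \cite[Remark~3.2]{Jel19}, which refers to \cite{JS}. One identifies
$\BBf$ with a fiber of the limit map $H^+\to H^T$, and proves that $H^\Delta$
is affine and $T$-stable. One then needs the attractor of an affine scheme
\cite[Lemma~1.9]{Ri} and the compatibility of attractors with open immersions
\cite[Lemma~1.11]{Ri}. That route leads to the equations of
Theorem~\ref{thm:main}, and it applies to many other spaces. For the Hilbert
scheme, the single induction of Proposition~\ref{pro:key} replaces all four
steps.

Our tools are classical. The ring $R$ is the Rees algebra of the weight
filtration, as in the usual Gr\"obner degeneration \cite[Section~15.8]{Ei},
and the induction is the one which proves the graded Nakayama lemma. The link
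between finiteness over the $t$-line and bounded degrees is also used in the
proof of \cite[Proposition~3.1]{Jel19}. Oszer \cite{Os} describes
Bia\l ynicki-Birula decompositions of deformation functors by filtered
algebras.

The charts $H^\Delta$ and the functions $C_{m,b}$ are those of Haiman
\cite{Ha} and Huibregtse \cite{Hu}. The commutation criterion behind
Proposition~\ref{pro:equations} is due to Mourrain \cite{Mo}. The idea of
cutting out a stratum of $H^\Delta$ by the vanishing of some $C_{m,b}$ was
used for term orders by Robbiano \cite{Ro} and Lederer \cite{Le}, and for
monomial orders on power series rings by Huang and Jiang \cite{HJ}.
Lemma~\ref{lm:closed} is this construction for an arbitrary order, and
Proposition~\ref{pro:key} shows that it produces the Bia\l ynicki-Birula
scheme for every $\xi$.

\end{document}
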